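\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\title[Normalized Maxwell-Dirac solitary waves]{A short proof of the existence of\\
a normalized Maxwell-Dirac solitary wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Nolasco's theorem that the
Maxwell-Dirac equations have an $L^2$-normalized solitary wave, at a min-max
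level which is the lowest positive critical value of the energy. One inequality,
obtained by completing squares, shows both that almost optimal sequences are
Palais-Smale sequences and that their nonzero weak limits have full mass. The
proof applies also to the Coulomb-Dirac model.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Dirac field $\Psi\colon\R^{1+3}\to\C^4$ of mass $m>0$ and charge $e$, coupled
to the electromagnetic potential $A^\mu$ that it generates, is governed in units
$\hbar=c=1$ by the Lagrangian
\[
 \mathcal L=\bar\Psi\bigl(i\gamma^\mu(\partial_\mu+ieA_\mu)-m\bigr)\Psi
 -\frac1{16\pi}F_{\mu\nu}F^{\mu\nu}.
\]
Here the metric has signature $(+,-,-,-)$, the $\gamma^\mu$ are the Dirac
matrices in the standard representation, $\bar\Psi=\Psi^\dagger\gamma^0$ and
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. Under the Lorenz condition
$\partial_\mu A^\mu=0$ the field equations read
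\begin{equation}\label{eq:MD}\tag{MD}
 \begin{cases}
 (i\gamma^\mu\partial_\mu-e\gamma^\mu A_\mu-m)\Psi=0,\\
 \partial_\nu\partial^\nu A^\mu=4\pi e\,\bar\Psi\gamma^\mu\Psi .
 \end{cases}
\end{equation}

Solitary waves $\Psi=\mathrm e^{i\omega x^0}\psi(x)$ of \eqref{eq:MD} were
studied numerically by Lisi \cite{Lisi}. Esteban, Georgiev and S\'er\'e
\cite{EGS} constructed them for each $\omega\in(0,m)$, Abenda \cite{Abenda}
for each $\omega\in(-m,m)$, and Comech and Stuart \cite{CS} obtained small waves
by bifurcation from the Choquard equation. In these works the frequency is given
and the $L^2$-norm is not. The normalized problem was solved by Nolasco
\cite{Nolasco}, and our aim is a simpler proof of her result. Throughout we assume
\begin{equation}\label{eq:kappa}
 0<\kappa:=\frac\pi2\,e^2<\frac17 .
\end{equation}
The physical value $e^2\approx1/137$ considered in \cite{Nolasco} gives
$\kappa<1/87$, and the estimates of that paper require $\kappa<1/9$.

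\begin{mainthm}[Nolasco]
For some $\omega\in(0,m)$ and some $\psi\in H^{1/2}(\R^3,\C^4)$ with
$\|\psi\|_{L^2}=1$, the fields
\begin{equation}\label{eq:wave}
 \Psi(x^0,x)=\mathrm e^{i\omega x^0}\psi(x),\qquad
 A^\mu=e\,(\gamma^0\psi,\gamma^\mu\psi)_{\C^4}*\frac1{|x|}
\end{equation}
solve \eqref{eq:MD}.
\end{mainthm}

Put $\beta=\gamma^0$, $\alpha^k=\gamma^0\gamma^k$, $D=i\al\cdot\nabla-m\beta$,
$\rho_\psi=|\psi|^2$ and $J_\psi=(\psi,\al\psi)$. The potentials in
\eqref{eq:wave} satisfy the second equation of \eqref{eq:MD}, and the first one
becomes
\begin{equation}\label{eq:eigen}\tag{$E_\omega$}
 D\psi-e^2\Bigl(\rho_\psi*\frac1{|x|}\Bigr)\psi
 +e^2\Bigl(J_\psi*\frac1{|x|}\Bigr)\cdot\al\psi=\omega\psi .
\end{equation}
This is the Euler-Lagrange equation, with multiplier $\omega$, of
\[
 \I_{MD}(\psi)=\int_{\R^3}(\psi,D\psi)
 -\frac{e^2}2\iint\frac{\rho_\psi(x)\rho_\psi(y)-J_\psi(x)\cdot J_\psi(y)}{|x-y|}\,dx\,dy
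\]
on $\Sigma=\{\psi\in H^{1/2}(\R^3,\C^4):\|\psi\|_{L^2}=1\}$. Let $X_\pm(D)$ be
the positive and negative spectral subspaces of $D$ in $H^{1/2}$. We prove the
theorem in the full variational form in which it is given in \cite{Nolasco}. The
min-max is modelled on that for eigenvalues of Dirac operators, see
\cite{DES,CZN19}.

\begin{thm}\label{thm:minmax}
The number
\[
 E=\inf_{\substack{W\subset X_+(D)\\ \dim W=1}}\;
 \sup_{\phi\in\Sigma\cap(W\oplus X_-(D))}\I_{MD}(\phi)
\]
belongs to $(0,m)$. There are $\psi\in\Sigma$ and $\omega\in(0,m)$ such that
$\I_{MD}(\psi)=E$ and
\[
 d\I_{MD}(\psi)[h]=2\omega\RE\langle\psi|h\rangle_{L^2}
 \qquad\text{for all }h\in H^{1/2}(\R^3,\C^4).
\]
Thus $(\psi,\omega)$ solves \eqref{eq:eigen}, and \eqref{eq:wave} is a normalized
solitary wave of \eqref{eq:MD}. No critical value of $\I_{MD}$ on $\Sigma$ lies
in $(0,E)$.
\end{thm}

The companion result of \cite{Nolasco} on the Coulomb-Dirac model has the same
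proof. Let $H=-D$ and
\[
 \I_{CD}(\psi)=\int_{\R^3}(\psi,H\psi)
 -\frac{e^2}2\iint\frac{\rho_\psi(x)\rho_\psi(y)}{|x-y|}\,dx\,dy .
\]

\begin{thm}\label{thm:CD}
The min-max level defined as above with $\I_{CD}$ and $X_\pm(H)$ belongs to
$(0,m)$ and is the lowest positive critical value of $\I_{CD}$ on $\Sigma$. It is
attained at a solution $\psi\in\Sigma$ of
$H\psi-e^2(\rho_\psi*|x|^{-1})\psi=\omega\psi$ with $\omega\in(0,m)$.
\end{thm}

(In \cite{Nolasco}, $\I_{CD}$ is printed with $e^2$ in place of $e^2/2$. This
doubles the coupling, which at the physical value is still allowed by
\eqref{eq:kappa}.)

The proof in \cite{Nolasco} first shows that the inner supremum has a unique
maximizer depending smoothly on $W$. This takes a Palais-Smale condition, a
Hessian estimate, the mountain pass theorem and the implicit function theorem.
Compactness then comes from a decomposition of Palais-Smale sequences and from
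strict subadditivity, which rests on a long estimate in the Foldy-Wouthuysen
representation. The same scheme is used for the Klein-Gordon-Dirac system in
\cite{CZN23}. For local nonlinearities, concavity replaces the mountain pass
step in \cite{CZNnld}, but the smooth reduction remains; see also \cite{CDG}.

None of these steps is needed here. We use instead a single global inequality,
Proposition \ref{prop:key}, which bounds the inner supremum in terms of a given
spinor whose mass need not be one. Its model is the inequality of Szulkin and
Weth \cite[Proposition 2.3]{SW}, by which a point of the generalized Nehari
manifold maximizes the action on its half-space. The use of Fatou's lemma to
estimate the action of a weak limit is also familiar from that setting. Their
inequality concerns local nonlinearities, whereas our interaction is nonlocal
and is given by an indefinite form in the current. The idea of comparing the
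constrained energy with the action at a fixed frequency appears for
Schr\"odinger equations in \cite{DST,JL}, and for Dirac equations with power
nonlinearities in \cite{CDG}. From \cite{Nolasco,CZN23} we keep the elementary
bounds \eqref{eq:bounds} and the choice of dilated trial functions, and from
Lions \cite{Lions} the exclusion of vanishing. All of these are proved below in
the form needed.

\section{Notation and preliminary results}

The dilation $\psi\mapsto m^{3/2}\psi(m\,\cdot)$ reduces everything to $m=1$,
which we assume. We write $\I=\I_{MD}$, $X=H^{1/2}(\R^3,\C^4)$, $X_\pm=X_\pm(D)$,
and
\[
 |u|_2=\|u\|_{L^2},\qquad
 \|u\|^2=\int_{\R^3}\sqrt{1+|p|^2}\,|\hat u(p)|^2\,dp\;\ge|u|_2^2 .
\]
The operator $D$ has no eigenvalues, and its spectral projectors $\Lambda_\pm$
are the Fourier multipliers
\[
 \hat\Lambda_\pm(p)=\frac12\Bigl(1\mp\frac{\al\cdot p+\beta}{\sqrt{1+|p|^2}}\Bigr),
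\]
see \cite{Thaller}. The components $u_\pm=\Lambda_\pm u$ are orthogonal in both
norms. We denote by $q(u,v)$ the real symmetric form $\RE\int(u,Dv)$ on $X$, so
that $q(u,u)=\|u_+\|^2-\|u_-\|^2$.

Besides Young's convolution inequality, we use three classical facts.
\begin{itemize}
\item $X$ embeds continuously in $L^p$ for $2\le p\le3$, and compactly in
$L^2_{\rm loc}$.
\item The form $\iint f(x)g(y)|x-y|^{-1}dx\,dy$ is bounded and positive
semidefinite on $L^{6/5}(\R^3,\R)$, see \cite{LL}.
\item Kato's inequality: $\int|v(x)|^2|x-y|^{-1}dx\le\frac\pi2\|v\|^2$ for
$v\in X$ and $y\in\R^3$, see \cite{Herbst}.
\end{itemize}

For $u,v\in X$ define the four-currents
\[
 j(u,v)=\bigl(\RE(u,v),\,\RE(u,\al v)\bigr),\qquad j_u=j(u,u)=(\rho_u,J_u).
\]
The map $j$ is real bilinear, symmetric, and bounded from $X\times X$ to
$L^{6/5}$. Since $\boldsymbol n\cdot\al$ is unitary for every unit vector
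$\boldsymbol n$, both the scalar and the vector part of $j(u,v)$ have modulus at
most $|u||v|$. For $k=(k^0,\boldsymbol k)$ and $l=(l^0,\boldsymbol l)$ in
$L^{6/5}(\R^3,\R^4)$ set
\[
 B(k,l)=e^2\iint\frac{k^0(x)l^0(y)-\boldsymbol k(x)\cdot\boldsymbol l(y)}{|x-y|}\,dx\,dy,
 \qquad B(k)=B(k,k),
\]
and let $Q(u)=B(j_u)$. Then $\I(u)=q(u,u)-\frac12Q(u)$ is a continuous
polynomial on $X$.

\begin{lem}\label{lem:B}
For all $u,v\in X$,
\begin{equation}\label{eq:B}
 0\le B(j_u,j_v)\le2\kappa|u|_2^2\|v\|^2,\qquad
 |B(j(u,v))|\le\kappa|u|_2^2\|v\|^2 .
\end{equation}
In particular $0\le Q(u)\le\kappa|u|_2^2\|u\|^2$. If $u_n,u\in X$ and $u_n\to u$
in $L^2_{\rm loc}$, then $Q(u)\le\liminf Q(u_n)$.
\end{lem}

\begin{proof}
By Kato's inequality,
\[
 K:=e^2\iint\frac{|u(x)|^2|v(y)|^2}{|x-y|}\,dx\,dy\le\kappa|u|_2^2\|v\|^2 .
\]
As $|J|\le\rho$, the numerator in $B(j_u,j_v)$ lies between $0$ and
$2|u(x)|^2|v(y)|^2$. This gives the first estimate and, by Fatou's lemma, the
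last assertion. Next, $B(j(u,v))$ is the difference of the Coulomb energies of
the scalar and vector parts of $j(u,v)$. Each is nonnegative, and each is at most
$K$ because
\[
 2|u(x)||v(x)||u(y)||v(y)|\le|u(x)|^2|v(y)|^2+|u(y)|^2|v(x)|^2 . \qedhere
\]
\end{proof}

Given $\psi\in X$ and $\omega\in\R$, consider the real symmetric form
\[
 L_{\psi,\omega}(u,v)=q(u,v)-\omega\RE\langle u|v\rangle_{L^2}-B(j_\psi,j(u,v)).
\]
We have $2L_{\psi,\omega}(\psi,h)=d\I(\psi)[h]-2\omega\RE\langle\psi|h\rangle_{L^2}$,
so $(\psi,\omega)$ is a weak solution of \eqref{eq:eigen} exactly when
$L_{\psi,\omega}(\psi,\cdot)=0$. For $\psi\in\Sigma$, the only $\omega$ for which
$L_{\psi,\omega}(\psi,\psi)=0$ is $\omega(\psi):=q(\psi,\psi)-Q(\psi)$, and
\begin{equation}\label{eq:omega}
 \I(\psi)=\omega(\psi)+\tfrac12Q(\psi),\qquad \omega(\psi)=2\I(\psi)-q(\psi,\psi).
\end{equation}

\section{Maximization problem}

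For $\psi\in X$ with $\psi_+\ne0$ let
\[
 \mathcal X_\psi=\Sigma\cap(\C\psi_+\oplus X_-),\qquad
 \E(\psi)=\sup_{\mathcal X_\psi}\I ,
\]
so that $E=\inf\E$. Up to a phase factor, which does not change $\I$, every
element of $\mathcal X_\psi$ has the form $t\psi+\eta$ with $t\ge0$ and
$\eta\in X_-$. For $w\in\Sigma\cap X_+$, Lemma \ref{lem:B} gives
\begin{equation}\label{eq:bounds}
 \bigl(1-\tfrac\kappa2\bigr)\|w\|^2\le\I(w)\le\E(w)\le\|w\|^2 .
\end{equation}
The whole proof rests on the next estimate. We put $\delta=1-7\kappa>0$.

\begin{prop}\label{prop:key}
Let $\psi\in X\setminus\{0\}$, $\omega\ge0$ and $L=L_{\psi,\omega}$. Suppose that
$L(\psi,\psi)=0$ and $|\psi_-|_2\le|\psi_+|_2$. If $\phi=t\psi+\eta\in\Sigma$
with $t\ge0$ and $\eta\in X_-$, then $t|\psi|_2\le\sqrt2$ and
\begin{equation}\label{eq:key}
 \I(\phi)\le\omega+\tfrac12Q(\psi)+2tL(\psi,\eta)-\delta\|\eta\|^2 .
\end{equation}
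\end{prop}

\begin{proof}
First, $t^2|\psi|_2^2\le2t^2|\psi_+|_2^2=2|\phi_+|_2^2\le2$. Since $|\phi|_2=1$,
completing the square in $j_\phi$ gives
\begin{equation}\label{eq:square}
 \I(\phi)=\omega+\tfrac12Q(\psi)+L(\phi,\phi)-\tfrac12B(j_\phi-j_\psi).
\end{equation}
From $L(\psi,\psi)=0$, $\eta\in X_-$ and $\omega\ge0$ we get
\[
 L(\phi,\phi)=2tL(\psi,\eta)+L(\eta,\eta)
 \le2tL(\psi,\eta)-\|\eta\|^2-B(j_\psi,j_\eta).
\]
To treat the last term of \eqref{eq:square}, write $j_\phi-j_\psi=sj_\psi+k$, where
\[
 s=t^2-1,\qquad k=2t\,j(\psi,\eta)+j_\eta=j(t\psi+\phi,\eta).
\]
Completing a second square, we find
$s^2j_\psi+2sk=j_{s\psi+2t\eta}-2(t^2+1)j_\eta$. As
$B(j_\psi,j_{s\psi+2t\eta})\ge0$, it follows that
\[
 B(j_\phi-j_\psi)=B(j_\psi,s^2j_\psi+2sk)+B(k)\ge-2(t^2+1)B(j_\psi,j_\eta)+B(k).
\]
Inserting both estimates in \eqref{eq:square} yields
\[
 \I(\phi)\le\omega+\tfrac12Q(\psi)+2tL(\psi,\eta)-\|\eta\|^2
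 +t^2B(j_\psi,j_\eta)-\tfrac12B(k).
\]
Finally, by \eqref{eq:B}, $t^2B(j_\psi,j_\eta)\le4\kappa\|\eta\|^2$ and
$\frac12|B(k)|\le\frac\kappa2(\sqrt2+1)^2\|\eta\|^2\le3\kappa\|\eta\|^2$.
\end{proof}

When $\psi$ is a solution, the linear term in \eqref{eq:key} vanishes. This has
the following consequence.

\begin{prop}\label{prop:sol}
Let $(\psi,\omega)\in X\times\R$ solve \eqref{eq:eigen}, with $0<|\psi|_2\le1$. Then
\begin{itemize}
\item[(i)] $\omega\,(|\psi_+|_2^2-|\psi_-|_2^2)\ge(1-2\kappa)\|\psi\|^2$;
\item[(ii)] if $\omega>0$, then $E\le\E(\psi)\le\omega+\frac12Q(\psi)$, and the
second inequality is strict unless $|\psi|_2=1$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Test the equation with $\psi_+-\psi_-$. Since
$j(\psi,\psi_+-\psi_-)=j_{\psi_+}-j_{\psi_-}$, we obtain from \eqref{eq:B}
\[
 \omega\,(|\psi_+|_2^2-|\psi_-|_2^2)
 =\|\psi\|^2-B(j_\psi,j_{\psi_+})+B(j_\psi,j_{\psi_-})\ge(1-2\kappa)\|\psi\|^2 .
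\]

(ii) By (i), $|\psi_-|_2<|\psi_+|_2$. Hence \eqref{eq:key} applies and gives
$\E(\psi)\le\omega+\frac12Q(\psi)$. Suppose that equality holds, and let
$t_n\psi+\eta_n$ be a maximizing sequence for $\E(\psi)$. Then \eqref{eq:key}
forces $\eta_n\to0$ in $X$, so $t_n\to t:=1/|\psi|_2$. Using
$q(\psi,\psi)=\omega|\psi|_2^2+Q(\psi)$ we get
\[
 \omega+\tfrac12Q(\psi)=\I(t\psi)=\omega+\bigl(t^2-\tfrac12t^4\bigr)Q(\psi),
\]
that is, $(t^2-1)^2Q(\psi)=0$. The form $(u,v)\mapsto B(j_\psi,j(u,v))$ is
positive semidefinite. If $Q(\psi)$ were zero, the Cauchy-Schwarz inequality
would give $B(j_\psi,j(\psi,h))=0$ for all $h$, and $\psi$ would be an
eigenfunction of $D$. As $D$ has none, $t=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:minmax}}

We begin by locating the min-max level.

\begin{lem}\label{lem:level}
$\frac{13}{14}<E<1$.
\end{lem}

\begin{proof}
By \eqref{eq:bounds}, $E\ge1-\kappa/2>13/14$. Fix $v\in\Sigma$ with $\beta v=-v$
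and with $\hat v$ supported in the unit ball. Since $\al$ anticommutes with
$\beta$, we have $J_v=0$ and therefore $Q(v)>0$.

Let $T_\eps u=\eps^{3/2}u(\eps\,\cdot)$. This map is unitary on $L^2$, and
$Q(T_\eps u)=\eps Q(u)$. The symbol of $T_\eps^{-1}\Lambda_+T_\eps$ is
$\hat\Lambda_+(\eps p)$, which tends to $\frac12(1-\beta)$ as $\eps\to0$. Hence
for small $\eps$ the function
$w_\eps=\Lambda_+T_\eps v/|\Lambda_+T_\eps v|_2$ is well defined, and
$T_\eps^{-1}w_\eps\to v$ in $L^2$. Also $\|w_\eps\|^2\le1+\eps^2$, because
$\hat w_\eps$ is supported in $\{|p|\le\eps\}$.

Assume that $E\ge1$. Then there is $\phi_\eps=a_\eps w_\eps+\eta_\eps\in\Sigma$,
with $0\le a_\eps\le1$ and $\eta_\eps\in X_-$, such that
$\I(\phi_\eps)\ge1-\eps^2$. Consequently
\[
 \|\eta_\eps\|^2+\tfrac12Q(\phi_\eps)=a_\eps^2\|w_\eps\|^2-\I(\phi_\eps)\le2\eps^2 .
\]
So $\eta_\eps\to0$, $a_\eps\to1$ and $T_\eps^{-1}\phi_\eps\to v$ in $L^2$, while
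$Q(T_\eps^{-1}\phi_\eps)\le4\eps$. Lemma \ref{lem:B} now gives $Q(v)=0$, a
contradiction.
\end{proof}

Take positive numbers $\eps_n\to0$, and choose $w_n\in\Sigma\cap X_+$ and
$\psi_n\in\mathcal X_{w_n}$ with
\begin{equation}\label{eq:almost}
 \E(w_n)-\eps_n^2\le\I(\psi_n)\le\E(w_n)\le E+\eps_n^2 .
\end{equation}
Then $\I(\psi_n)\to E$, and we may assume that
$\frac{13}{14}<\I(\psi_n)\le\E(w_n)<1$. From \eqref{eq:bounds}, $Q\ge0$ and
\eqref{eq:omega} we obtain in turn
\begin{equation}\label{eq:apriori}
\begin{gathered}
 \|(\psi_n)_+\|^2\le\|w_n\|^2\le\tfrac{14}{13},\qquad
 \|(\psi_n)_-\|^2\le\tfrac{14}{13}-\tfrac{13}{14}<\tfrac16,\\
 \tfrac34<\tfrac{13}7-\tfrac{14}{13}\le\omega(\psi_n)\le\I(\psi_n).
\end{gathered}
\end{equation}
Any sequence chosen in this way is a Palais-Smale sequence.

\begin{lem}\label{lem:PS}
$L_{\psi_n,\omega(\psi_n)}(\psi_n,h)\to0$ uniformly for $\|h\|\le1$.
\end{lem}

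\begin{proof}
Let $F(u)=\I(u/|u|_2)=|u|_2^{-2}q(u,u)-\frac12|u|_2^{-4}Q(u)$. For $u\in\Sigma$,
\[
 dF(u)[h]=2L_{u,\omega(u)}(u,h).
\]
The second derivative of $F$ is bounded on $\{\|u\|\le2,\ |u|_2\ge\frac12\}$, and
by \eqref{eq:apriori} this set contains the ball of $X$ with centre $\psi_n$ and
radius $\frac12$. Below, $n$ is large, $\eps=\eps_n$, and the constants $C$ do
not depend on $n$, $\xi$ or $h$.

Let $\xi\in X_-$ with $\|\xi\|\le1$. After normalization, $\psi_n\pm\eps\xi$
belongs to $\mathcal X_{w_n}$, so $F(\psi_n\pm\eps\xi)\le F(\psi_n)+\eps^2$ by
\eqref{eq:almost}. Taylor's formula gives
\begin{equation}\label{eq:negative}
 |dF(\psi_n)[\xi]|\le C\eps .
\end{equation}

Now let $h\in X$ with $\|h\|\le1$, and put $u=(\psi_n+\eps h)/|\psi_n+\eps h|_2$.
Then $\|u-\psi_n\|\le C\eps$. The polynomial $\omega(\cdot)$ is Lipschitz on
bounded sets, so \eqref{eq:apriori} implies $\omega(u)\ge0$ and
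$|u_-|_2\le|u_+|_2$ for large $n$, uniformly in $h$. Moreover
\eqref{eq:negative} and the bound on $d^2F$ give
$|dF(u)[\eta]|\le C\eps\|\eta\|$ for all $\eta\in X_-$. We apply Proposition
\ref{prop:key} to $(u,\omega(u))$. In view of \eqref{eq:omega} and of
$t\le\sqrt2$, it yields
\[
 E\le\E(u)\le\I(u)+\sup_{r\ge0}\,(C\eps r-\delta r^2)\le F(\psi_n+\eps h)+C\eps^2 .
\]
By Taylor's formula and \eqref{eq:almost}, the right-hand side is at most
$E+\eps\,dF(\psi_n)[h]+C\eps^2$. Thus $dF(\psi_n)[h]\ge-C\eps$, and the same holds
for $-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
\emph{A nonzero weak limit.} Since $1-\frac12Q(w_n)\le\I(w_n)\le E+\eps_n^2$, we
have $\liminf Q(w_n)\ge2(1-E)>0$. Bound $Q(w_n)$ by $e^2$ times the Coulomb
energy of $\rho_{w_n}$, and for $r\in(0,1)$ split the integral into the regions
$|x-y|<r$, $r\le|x-y|<1/r$ and $|x-y|\ge1/r$. On the first we use Young's
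inequality: $\rho_{w_n}$ is bounded in $L^{3/2}$, and the $L^{3/2}$-norm of
$|x|^{-1}$ on $\{|x|<r\}$ is a constant times $r$. The third contributes at most
$e^2r$. Hence
\[
 Q(w_n)\le Cr+\frac{e^2}r\sup_{y\in\R^3}\int_{|x-y|<1/r}|w_n(x)|^2\,dx .
\]
Fix $r$ with $Cr<1-E$. The problem is translation invariant, so after translating
$w_n$ and $\psi_n$ together we may assume that
$\liminf\int_{|x|<1/r}|w_n|^2>0$. Along a subsequence, $\psi_n\weakly\psi$ in $X$,
$\psi_n\to\psi$ in $L^2_{\rm loc}$ and almost everywhere, and
$\omega(\psi_n)\to\omega$. By \eqref{eq:apriori}, $\omega\in[\frac34,E]\subset(0,1)$
and $|(\psi_n)_+|^2\ge\frac56|w_n|^2$ pointwise. As $(\psi_n)_+\to\psi_+$ in
$L^2_{\rm loc}$, we conclude that $0<|\psi|_2\le1$.

\emph{The limit is a solution.} Let $h\in C_c^\infty(\R^3,\C^4)$. Then
$j(\psi_n,h)\to j(\psi,h)$ strongly in $L^{6/5}$. Also $j_{\psi_n}\weakly j_\psi$
in $L^{6/5}$, since this sequence is bounded and converges almost everywhere.
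Lemma \ref{lem:PS} therefore gives $L_{\psi,\omega}(\psi,h)=0$, and by density
this holds for all $h\in X$.

\emph{The limit is normalized.} By Lemma \ref{lem:B} and \eqref{eq:omega},
\[
 \omega+\tfrac12Q(\psi)\le\lim_{n\to\infty}\bigl(\omega(\psi_n)+\tfrac12Q(\psi_n)\bigr)=E .
\]
Both inequalities of Proposition \ref{prop:sol}(ii) are thus equalities. Hence
$\psi\in\Sigma$, $\omega=\omega(\psi)$ and $\I(\psi)=\E(\psi)=E$. In particular,
the infimum is attained at $W=\C\psi_+$ and the corresponding supremum at $\psi$.

The fields \eqref{eq:wave} solve \eqref{eq:MD}, and they satisfy the Lorenz
condition. Indeed, if $\chi$ is real, smooth and bounded together with its
gradient, then $j(\psi,i\chi\psi)=0$, and testing with $i\chi\psi$ gives
$0=q(\psi,i\chi\psi)=-\frac12\int J_\psi\cdot\nabla\chi$. The choice
$\chi=\zeta*|x|^{-1}$ with $\zeta\in C_c^\infty(\R^3,\R)$ shows that
$\dive(J_\psi*|x|^{-1})=0$.

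\emph{$E$ is the lowest positive critical value.} Let $\phi\in\Sigma$ be a
critical point of $\I$ on $\Sigma$ with $\I(\phi)>0$. Its multiplier
$\mu=\omega(\phi)$ satisfies $\mu>-\frac12Q(\phi)\ge-\frac\kappa2\|\phi\|^2$ by
\eqref{eq:omega}, and $|\mu|\ge(1-2\kappa)\|\phi\|^2$ by Proposition
\ref{prop:sol}(i). As $1-2\kappa>\kappa/2$, we must have $\mu>0$. Proposition
\ref{prop:sol}(ii) then gives $E\le\mu+\frac12Q(\phi)=\I(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CD}]
Replace $D$ by $H$ and delete the term $\boldsymbol k\cdot\boldsymbol l$ from the
definition of $B$. Then $\I=\I_{CD}$, and Lemma \ref{lem:B} holds with the same
proof. In Lemma \ref{lem:level} the symbol of $\Lambda_+$ at $p=0$ is now
$\frac12(1+\beta)$, so we take $v$ with $\beta v=v$. The remaining arguments are
unchanged, and there is no gauge condition to check.
\end{proof}

\begin{thebibliography}{99}

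\bibitem{Abenda} S. Abenda, \emph{Solitary waves for Maxwell-Dirac and
Coulomb-Dirac models}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{68} (1998),
229--244.

\bibitem{CDG} P. Chen, Y. Ding and Q. Guo, \emph{Existence and nonrelativistic
limit of ground states to nonlinear Dirac equation}, arXiv:2507.11203.

\bibitem{CS} A. Comech and D. Stuart, \emph{Small amplitude solitary waves in the
Dirac-Maxwell system}, Commun. Pure Appl. Anal. \textbf{17} (2018), 1349--1370.

\bibitem{CZN19} V. Coti Zelati and M. Nolasco, \emph{Ground state for the
relativistic one electron atom in a self-generated electromagnetic field}, SIAM
J. Math. Anal. \textbf{51} (2019), 2206--2230.

\bibitem{CZN23} V. Coti Zelati and M. Nolasco, \emph{Normalized solutions for the
Klein-Gordon-Dirac system}, Rend. Lincei Mat. Appl. \textbf{34} (2023), 101--126.

\bibitem{CZNnld} V. Coti Zelati and M. Nolasco, \emph{Normalized solutions for a
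nonlinear Dirac equation}, arXiv:2310.07512.

\bibitem{DES} J. Dolbeault, M. J. Esteban and E. S\'er\'e, \emph{On the
eigenvalues of operators with gaps. Application to Dirac operators}, J. Funct.
Anal. \textbf{174} (2000), 208--226.

\bibitem{DST} S. Dovetta, E. Serra and P. Tilli, \emph{Action versus energy ground
states in nonlinear Schr\"odinger equations}, Math. Ann. \textbf{385} (2023),
1545--1576.

\bibitem{EGS} M. J. Esteban, V. Georgiev and E. S\'er\'e, \emph{Stationary
solutions of the Maxwell-Dirac and the Klein-Gordon-Dirac equations}, Calc. Var.
Partial Differential Equations \textbf{4} (1996), 265--281.

\bibitem{Herbst} I. W. Herbst, \emph{Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$}, Comm. Math. Phys. \textbf{53} (1977), 285--294.

\bibitem{JL} L. Jeanjean and S.-S. Lu, \emph{On global minimizers for a mass
constrained problem}, arXiv:2108.04142.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, second ed., American
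Mathematical Society, Providence, 2001.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case. I}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Lisi} A. G. Lisi, \emph{A solitary wave solution of the Maxwell-Dirac
equations}, J. Phys. A \textbf{28} (1995), 5385--5392.

\bibitem{Nolasco} M. Nolasco, \emph{A normalized solitary wave solution of the
Maxwell-Dirac equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{38} (2021), 1681--1702; arXiv:2010.14310.

\bibitem{SW} A. Szulkin and T. Weth, \emph{Ground state solutions for some
indefinite variational problems}, J. Funct. Anal. \textbf{257} (2009), 3802--3822.

\bibitem{Thaller} B. Thaller, \emph{The Dirac equation}, Springer, Berlin, 1992.

\end{thebibliography}

\end{document}
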